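\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathcal H}
\newcommand{\sS}{\mathcal S}
\newcommand{\sP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\scR}{\mathscr R}
\newcommand{\msD}{\mathscr D}
\newcommand{\msV}{\mathscr V}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\da}{\mathbb A}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\afH}{\mathcal H_{\vartriangle}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The basis theorem for slim cyclotomic $q$-Schur algebras]
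{A short proof of the basis theorem for slim cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Du and Yang found a basis of the slim cyclotomic $q$-Schur algebra
$\sS_\bfm(n,r)$ that is indexed by matrices and built from symmetric polynomials
in the Jucys--Murphy elements. We give a short proof of their theorem, over any
commutative ring and for all cyclotomic parameters. In suitable coordinates, the
equations for a homomorphism between two permutation modules separate: each one
says either that two coordinates are equal or that one coordinate is symmetric in
two variables. We also shorten the comparison with the double coset basis of type
$B$, and note that the proof applies to affine $q$-Schur algebras.
\end{abstract}

\maketitle

\section{Introduction}

The cyclotomic $q$-Schur algebra of Dipper, James and Mathas \cite{DJM} is the
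endomorphism algebra of a direct sum of cyclic modules over the Ariki--Koike
algebra $\sH$ \cite{AK}. Keeping only the permutation modules $x_\la\sH$ attached
to Young subgroups of $\fS_r$ gives a smaller algebra $\sS_\bfm(n,r)$. It was
studied by Lin and Rui \cite{LR}, and was named the \emph{slim} cyclotomic
$q$-Schur algebra by Deng, Du and Yang \cite{DDY}. The main theorem of the latter
paper \cite[Thms 4.7, 4.8]{DDY} gives an explicit basis of each intersection
$x_\la\sH\cap\sH x_\mu$, and hence of $\sS_\bfm(n,r)$. Its elements have the shape
$$x_\la T_d\,\sigma\sum_v T_v,$$
where $d$ is a shortest double coset representative, $\sigma$ is a product of
elementary symmetric polynomials in Jucys--Murphy elements, and $v$ runs over
certain coset representatives in $\fS_\mu$.

The proof in \cite{DDY} has two stages. The case $\la=\mu=(r)$ is settled by a
comparison of monomial coefficients, with two cases and an induction in each
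\cite[Lem.~3.2]{DDY}. In general, membership of the intersection, linear
independence and spanning are proved separately, the last by moving several times
between left and right normal forms until the first stage applies
\cite[App.~A]{DDY}.

Bases of the same shape have since appeared within larger theories. Shen, Song and
Wang \cite{SSW} obtain one for the cyclotomic $q$-web category, with invertible
cyclotomic parameters. They reach the algebras of \cite{DJM} through a diagrammatic
presentation and a matching of cellular bases; see \cite{SW} for the degenerate
case. Lai and Minets \cite{LM} obtain one for Schur algebras of polynomial quantum
wreath products over a field; see also \cite{BL}. Their setting includes affine
Hecke algebras, and they leave cyclotomic quotients aside. Related bases of affine
Schur algebras occur in \cite{MiS} and \cite[\S3.9]{MaS}.

In this paper we prove the theorem of Deng, Du and Yang by one direct calculation.
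Write an element $z\in x_\la\sH$ as $\sum x_\la T_d\,f_{d,v}\,T_v$, where the
$f_{d,v}$ are polynomials of degree less than $m$ in each Jucys--Murphy element.
For $s_j\in\fS_\mu$, every coordinate of $z(T_j-q)$ is then a unit multiple of
$$f_{d,v}-f_{d,vs_j}\qquad\text{or of}\qquad
(X_{i+1}-qX_i)\,\frac{f_{d,v}-s_if_{d,v}}{X_i-X_{i+1}}\quad\text{for some }i.$$
So the equations $zT_j=qz$ say precisely that $f_{d,v}$ is independent of $v$ and
partially symmetric. As this is an equivalence, it gives membership, independence
and spanning together. The only results quoted in the proof are the Ariki--Koike
basis of $\sH$ and textbook facts on cosets of Young subgroups, both of which
\cite{DDY} quotes as well. No cellular basis, faithful representation,
localisation or rank comparison is needed.

The ingredients are known. The second expression above is the Demazure--Lusztig
operator of the affine Hecke algebra, which comes from the Bernstein relation
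\cite{Lu} and appears in this factorised form in, e.g., \cite[\S3.4]{MiS}. The
coordinates $f_{d,v}$ are those of \cite[Lem.~A.1]{DDY}; we prove what we need
about them. The calculation is modelled on the Mackey decomposition argument of
Dipper and James \cite{DJ}, which is the case $m=1$. Our contribution is to observe
that the equations separate in these coordinates, and that they can be solved in
the polynomial ring because the operator respects the degree bound.

Section 2 fixes the notation and states the two quoted results. Section 3 contains
two lemmas on polynomials, and Section 4 proves the basis theorem. The rest is not
needed for that proof: Section 5 recovers the comparison with double coset bases
\cite[Thm 5.1]{DDY}, and the appendix treats the affine case. We do not revisit the
applications to Schur--Weyl duality and simple modules in \cite[\S\S6--8]{DDY}.

\section{Ariki--Koike algebras and permutation modules}

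Let $\scR$ be a commutative ring with $1$ and let $m,n,r\geq1$. Fix an invertible
$q\in\scR$ and an arbitrary $\bfm=(u_1,\ldots,u_m)\in\scR^m$. The
\emph{Ariki--Koike algebra} $\sH=\sH_\bfm(r)$ has generators
$T_1,\ldots,T_{r-1},L_1,\ldots,L_r$ and relations
\begin{gather*}
(T_i+1)(T_i-q)=0,\quad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\quad
T_iT_j=T_jT_i\ \ (|i-j|>1),\\
L_iL_j=L_jL_i,\quad (L_1-u_1)\cdots(L_1-u_m)=0,\\
T_iL_iT_i=qL_{i+1},\quad L_jT_i=T_iL_j\ \ (j\neq i,i+1).
\end{gather*}
Let $s_i=(i,i+1)\in\fS_r$, let $\ell$ be the length function, and put
$T_w=T_{i_1}\cdots T_{i_l}$ for a reduced expression $w=s_{i_1}\cdots s_{i_l}$.

The group $\fS_r$ acts on the polynomial ring $\scR[X]=\scR[X_1,\ldots,X_r]$ by
$wX_j=X_{w(j)}$, and preserves the submodule
$$\sP=\{f\in\scR[X]\mid f\text{ has degree less than $m$ in each }X_j\}.$$
A polynomial $f$ occurring in a product with elements of $\sH$ stands for
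$f(L_1,\ldots,L_r)$.

\begin{Lem}[{\cite[Thm 3.10]{AK}}]\label{AK}
Every element of $\sH$ can be written uniquely as $\sum_{w\in\fS_r}T_wf_w$ with
$f_w\in\sP$.
\end{Lem}

(The version with the polynomials on the left is equivalent to this one, by the
anti-automorphism fixing the generators.)

Let $\La(p,k)$ be the set of compositions of $k$ into $p$ nonnegative parts. A
composition $\la$ of $r$ cuts $\{1,\ldots,r\}$ into consecutive intervals
$R_1^\la,R_2^\la,\ldots$ of sizes $\la_1,\la_2,\ldots$. The permutations preserving
each interval form the Young subgroup $\fS_\la$. Put
$$J_\la=\{i\mid s_i\in\fS_\la\},\qquad x_\la=\sum_{u\in\fS_\la}T_u.$$
If $i\in J_\la$, then $1+T_i$ is a right factor of $x_\la$, so $x_\la T_i=qx_\la$.
The \emph{slim cyclotomic $q$-Schur algebra} is
$$\sS_\bfm(n,r)=\End_\sH\Big(\bigoplus_{\la\in\La(n,r)}x_\la\sH\Big).$$

Let $\msD_\la$ be the set of shortest representatives of the cosets $\fS_\la w$,
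and let $\msD_{\la,\mu}=\msD_\la\cap\msD_\mu^{-1}$. For the next lemma, see
\cite[\S2.1]{GP}, \cite[\S1]{DJ} and \cite[Ch.~4]{DDPW}. Part (2) is Deodhar's
lemma.

\begin{Lem}\label{cosets}
Let $\la,\mu$ be compositions of $r$.
\begin{itemize}
\item[(1)] Each element of $\fS_r$ is uniquely a product $uw$ with $u\in\fS_\la$
and $w\in\msD_\la$, and $\ell(uw)=\ell(u)+\ell(w)$.
\item[(2)] If $w\in\msD_\la$ and $ws_j\notin\msD_\la$, then $ws_j=s_iw$ for some
$i\in J_\la$, and this element has length $\ell(w)+1$.
\item[(3)] The map $d\mapsto(|R_i^\la\cap dR_j^\mu|)_{i,j}$ is a bijection from
$\msD_{\la,\mu}$ to the set of nonnegative integer matrices with row sums $\la$ and
column sums $\mu$. If $\nu(d)$ lists the entries of this matrix down successive
columns, then $d^{-1}\fS_\la d\cap\fS_\mu=\fS_{\nu(d)}$.
\item[(4)] Put $\msV_d=\msD_{\nu(d)}\cap\fS_\mu$. Each element of $\msD_\la$ is
uniquely a product $dv$ with $d\in\msD_{\la,\mu}$ and $v\in\msV_d$, and
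$\ell(dv)=\ell(d)+\ell(v)$.
\end{itemize}
\end{Lem}

We record two consequences. For $u\in\fS_\la$ and $w\in\msD_\la$ we have
$x_\la T_{uw}=q^{\ell(u)}x_\la T_w$ and $x_\la T_w=\sum_{u'\in\fS_\la}T_{u'w}$. So
Lemma \ref{AK} gives an $\scR$-module isomorphism
\begin{equation}\label{perm}
\bigoplus_{w\in\msD_\la}\sP\xrightarrow{\ \sim\ }x_\la\sH,\qquad
(f_w)\longmapsto\sum_w x_\la T_wf_w.
\end{equation}
Next, let $d\in\msD_{\la,\mu}$ and $i\in J_{\nu(d)}$. Then $ds_i=ud$ with
$u\in\fS_\la$, and lengths add on both sides by Lemma \ref{cosets}(1). Thus
$\ell(u)=1$ and $T_dT_i=T_uT_d$, whence
\begin{equation}\label{eigen}
(x_\la T_d)\,T_i=q\,x_\la T_d\qquad(i\in J_{\nu(d)}).
\end{equation}

\section{Symmetric polynomials and the algebra $\sS_\bfm(1,r)$}

For $1\leq i<r$, define operators on $\scR[X]$ by
$$\partial_if=\frac{f-s_if}{X_i-X_{i+1}},\qquad
\Delta_if=(X_{i+1}-qX_i)\,\partial_if.$$

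\begin{Lem}\label{rankone}
Let $f\in\scR[X]$ and $1\leq i<r$.
\begin{itemize}
\item[(1)] In $\sH$ we have $fT_i=T_i\,(s_if)+(1-q)X_{i+1}\partial_if$.
\item[(2)] If $h\in\sH$ and $hT_i=qh$, then $hf\,(T_i-q)=h\,\Delta_if$.
\item[(3)] If $f\in\sP$, then $X_{i+1}\partial_if$ and $\Delta_if$ lie in $\sP$.
\item[(4)] The polynomial $\Delta_if$ is zero if and only if $s_if=f$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) For $f=1$ and $f=X_j$ this follows from the defining relations and
$qT_i^{-1}=T_i+1-q$. It passes to products because
$\partial_i(fg)=(\partial_if)(s_ig)+f\,\partial_ig$.

(2) Use (1) and $q(s_if-f)=q(X_{i+1}-X_i)\partial_if$.

(3) Division by $X_i-X_{i+1}$ lowers the degrees in both $X_i$ and $X_{i+1}$, and
raises no other degree. So $X_i\partial_if$ and $X_{i+1}\partial_if$ lie in $\sP$.

(4) The polynomial $X_{i+1}-qX_i$ is monic in $X_{i+1}$, so it is not a zero
divisor in $\scR[X]$.
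\end{proof}

Note that $L_{i+1}-qL_i$ can be a zero divisor in $\sH$. It is part (3), together
with \eqref{perm}, that will let us cancel in $\scR[X]$ instead.

Let $e_0=1,e_1,\ldots,e_k$ be the elementary symmetric polynomials in $k$
variables. For $\bfa=(a^{(1)},\ldots,a^{(m)})\in\La(m,k)$, put
$$\sigma_\bfa=\prod_{t=1}^{m-1}e_{a^{(1)}+\cdots+a^{(t)}}.$$

\begin{Lem}\label{sym}
For $\nu\in\La(p,r)$, the module of invariants $\sP^{\fS_\nu}$ has an $\scR$-basis
formed by the products
\begin{equation}\label{sigma}
\prod_{c=1}^p\sigma_{\bfa_c}(X_j: j\in R_c^\nu),\qquad\bfa_c\in\La(m,\nu_c).
\end{equation}
\end{Lem}

\begin{proof}
Each variable occurs, to the first power, in at most $m-1$ of the elementary
factors of \eqref{sigma}. So the product lies in $\sP^{\fS_\nu}$. Its
lexicographically largest monomial has coefficient $1$, and the exponents of this
monomial along $R_c^\nu$ are $m-1,m-2,\ldots,0$, repeated
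$a_c^{(1)},a_c^{(2)},\ldots,a_c^{(m)}$ times respectively. In this way we obtain
exactly once the largest member of each $\fS_\nu$-orbit of monomials in $\sP$.
Hence the products are unitriangular with respect to the basis of orbit sums.
\end{proof}

The following special case \cite[Prop.~3.5, Cor.~3.6]{DDY} illustrates the method,
though the general proof will not use it.

\begin{Coro}
The algebra $\sS_\bfm(1,r)$ is commutative, and the multiplications by
$\sigma_\bfa(L_1,\ldots,L_r)$, $\bfa\in\La(m,r)$, form a basis of it.
\end{Coro}

\begin{proof}
By \eqref{perm}, an endomorphism sends $x_{(r)}$ to $x_{(r)}f$ for a unique
$f\in\sP$. Since $x_{(r)}(T_i-q)=0$, we get $x_{(r)}\Delta_if=0$ for all $i$, so
$f$ is symmetric. Conversely, symmetric polynomials are central in $\sH$ by Lemma
\ref{rankone}(1). Now apply Lemma \ref{sym}.
\end{proof}

\section{The integral basis of $\sS_\bfm(n,r)$}

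Let $\la,\mu$ be any compositions of $r$. We first change coordinates in
\eqref{perm}; compare \cite[Lem.~A.1]{DDY}.

\begin{Lem}\label{normal}
Every $z\in x_\la\sH$ has a unique expression
\begin{equation}\label{z}
z=\sum_{d\in\msD_{\la,\mu}}\ \sum_{v\in\msV_d}x_\la T_d\,f_{d,v}\,T_v,
\qquad f_{d,v}\in\sP.
\end{equation}
\end{Lem}

\begin{proof}
Let $f\in\sP$. Lemma \ref{rankone}(1),(3) and induction on $\ell(v)$ give
$fT_v\in T_v\,(v^{-1}f)+\sum_{\ell(v')<\ell(v)}T_{v'}\sP$. Multiplying by
$x_\la T_d$, we obtain
$$x_\la T_d\,f\,T_v\in x_\la T_{dv}\,(v^{-1}f)
+\sum_{w\in\msD_\la,\ \ell(w)<\ell(dv)}x_\la T_w\sP.$$
By Lemma \ref{cosets}(4), the map $(f_{d,v})\mapsto z$ is therefore block
triangular with respect to \eqref{perm}. Its diagonal blocks are the automorphisms
$v^{-1}$ of $\sP$, so it is bijective.
\end{proof}

We come to the main calculation. Put
$$E_{\la,\mu}=\{z\in x_\la\sH\mid zT_j=qz\text{ for all }j\in J_\mu\},\qquad
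y_d=\sum_{v\in\msV_d}T_v.$$

\begin{Prop}\label{main}
There is an isomorphism of $\scR$-modules
$$\bigoplus_{d\in\msD_{\la,\mu}}\sP^{\fS_{\nu(d)}}\xrightarrow{\ \sim\ }E_{\la,\mu},
\qquad(f_d)\longmapsto\sum_dx_\la T_d\,f_d\,y_d.$$
\end{Prop}

\begin{proof}
Write $z\in x_\la\sH$ as in \eqref{z} and let $j\in J_\mu$. By Lemma
\ref{cosets}(2) applied to $\nu(d)$, each $\msV_d$ is a disjoint union of subsets
of the following two kinds. We compute the contribution of each to $z(T_j-q)$.

\emph{A pair $\{v,vs_j\}$ with $\ell(vs_j)>\ell(v)$.} Here
$T_v(T_j-q)=T_{vs_j}-qT_v=-T_{vs_j}(T_j-q)$, so the contribution is
\begin{equation}\label{pair}
x_\la T_d\,(f_{d,v}-f_{d,vs_j})\,(T_{vs_j}-qT_v).
\end{equation}

\emph{A singleton $\{v\}$ with $vs_j=s_iv$, $i\in J_{\nu(d)}$ and
$\ell(vs_j)>\ell(v)$.} Here $T_v(T_j-q)=(T_i-q)T_v$, so by \eqref{eigen} and Lemma
\ref{rankone}(2) the contribution is
\begin{equation}\label{single}
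x_\la T_d\,(\Delta_if_{d,v})\,T_v.
\end{equation}

Since $\Delta_i\sP\subseteq\sP$, these contributions are already in the form
\eqref{z}, and they involve disjoint sets of indices $(d,v)$. By Lemmas
\ref{normal} and \ref{rankone}(4), we have $zT_j=qz$ if and only if
\begin{equation}\label{system}
f_{d,v}=f_{d,vs_j}\text{ for each pair},\qquad
s_if_{d,v}=f_{d,v}\text{ for each singleton}.
\end{equation}

These conditions hold for every $j\in J_\mu$ if
$f_{d,v}=f_{d,1}\in\sP^{\fS_{\nu(d)}}$ for all $d$ and $v$. Conversely, suppose
that they hold for every $j\in J_\mu$. Given $1\neq v\in\msV_d$, choose
$j\in J_\mu$ with $\ell(vs_j)<\ell(v)$. Then $v$ belongs to a pair, so
$f_{d,v}=f_{d,vs_j}$, which equals $f_{d,1}$ by induction on length. For
$j\in J_{\nu(d)}$, the set $\{1\}$ is a singleton with $i=j$, so
$f_{d,1}\in\sP^{\fS_{\nu(d)}}$. Thus the stated map has image $E_{\la,\mu}$, and it
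is injective by Lemma \ref{normal}.
\end{proof}

\begin{Coro}\label{hom}
We have $E_{\la,\mu}=x_\la\sH\cap\sH x_\mu$, and $\phi\mapsto\phi(x_\mu)$ is an
isomorphism from $\Hom_\sH(x_\mu\sH,x_\la\sH)$ onto this module.
\end{Coro}

\begin{proof}
Apply Proposition \ref{main} with $(1^r)$ in place of $\la$, so that every $y_d$
equals $x_\mu$. It shows that any $z\in\sH$ with $zT_j=qz$ for all $j\in J_\mu$
lies in $\sH x_\mu$. The converse holds since $x_\mu T_j=qx_\mu$, and the first
assertion follows. The same equation shows that the injective map
$\phi\mapsto\phi(x_\mu)$ takes values in $E_{\la,\mu}$. Finally, an element
$hx_\mu\in x_\la\sH$ is the image of left multiplication by $h$.
\end{proof}

It remains to label the basis. Let $\Theta_m(n,r)$ be the set of $n\times n$ arrays
$\da=(\bfa_{ij})$ whose entries are $m$-tuples of nonnegative integers, with all
$mn^2$ integers adding up to $r$. Replacing each tuple by its sum gives a matrix
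$|\da|$. For $\la,\mu\in\La(n,r)$, let $\Theta_m(n,r)_{\la,\mu}$ consist of those
$\da$ for which $|\da|$ has row sums $\la$ and column sums $\mu$.

Given such an $\da$, let $d\in\msD_{\la,\mu}$ correspond to $|\da|$ under Lemma
\ref{cosets}(3). Let $\sigma_\da$ be the product \eqref{sigma} for $\nu=\nu(d)$ and
the list $\bfa_{11},\ldots,\bfa_{n1},\ldots,\bfa_{1n},\ldots,\bfa_{nn}$, and put
$$\mathfrak b_\da=x_\la T_d\,\sigma_\da\,y_d.$$

\begin{Rem}
These are exactly the elements $\mathfrak b_\da$ of \cite{DDY}. There an entry
$\bfa\in\La(m,k)$ contributes the factor $\prod_{i=1}^ke_i^{b_i-b_{i+1}}$, where
$b_i$ counts the $t\in\{1,\ldots,m-1\}$ with $a^{(1)}+\cdots+a^{(t)}\geq i$. As
$b_i-b_{i+1}$ counts those $t$ for which this sum equals $i$, the factor is
$\sigma_\bfa$.
\end{Rem}

\begin{Thm}[{Deng--Du--Yang \cite[Thms 4.7, 4.8]{DDY}}]\label{basis}
Let $\scR$ be any commutative ring, $q\in\scR$ invertible and $\bfm\in\scR^m$.
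\begin{itemize}
\item[(1)] For $\la,\mu\in\La(n,r)$, the elements $\mathfrak b_\da$,
$\da\in\Theta_m(n,r)_{\la,\mu}$, form an $\scR$-basis of $x_\la\sH\cap\sH x_\mu$.
\item[(2)] For $\da\in\Theta_m(n,r)_{\la,\mu}$, there is an element
$\Phi_\da\in\sS_\bfm(n,r)$ which maps the summand $x_\mu\sH$ to the summand
$x_\la\sH$ by $x_\mu h\mapsto\mathfrak b_\da h$ and kills the other summands. The
$\Phi_\da$, $\da\in\Theta_m(n,r)$, form an $\scR$-basis of $\sS_\bfm(n,r)$, which
is thus free of rank $\binom{mn^2+r-1}{r}$.
\end{itemize}
\end{Thm}

\begin{proof}
Fix $d\in\msD_{\la,\mu}$. By Lemma \ref{sym}, the $\sigma_\da$ for which $|\da|$
corresponds to $d$ form a basis of $\sP^{\fS_{\nu(d)}}$. So (1) follows from
Proposition \ref{main} and Corollary \ref{hom}. The same corollary turns (1) into a
basis of each summand of
$\sS_\bfm(n,r)=\bigoplus_{\la,\mu}\Hom_\sH(x_\mu\sH,x_\la\sH)$. The rank is the
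number of compositions of $r$ into $mn^2$ parts.
\end{proof}

\begin{Example}
Let $\la=(2,1)$ and $\mu=(3,0)$. The only $d$ is $1$, and
$\msV_1=\{1,s_2,s_2s_1\}$. For $z=x_\la(f+gT_2+hT_2T_1)$ with $f,g,h\in\sP$,
formulas \eqref{pair} and \eqref{single} give
\begin{align*}
z(T_1-q)&=x_\la\,\Delta_1f+x_\la(g-h)(T_2T_1-qT_2),\\
z(T_2-q)&=x_\la(f-g)(T_2-q)+x_\la(\Delta_1h)\,T_2T_1.
\end{align*}
Both vanish exactly when $f=g=h$ and this polynomial is symmetric in $X_1,X_2$.
\end{Example}

\section{Double coset sums in type $B$}

In this section $m=2$ and $\bfm=(-1,q_0)$. Let $W$ be the group of signed
permutations $w=(w(1),\ldots,w(r))$. Right multiplication by $s_0$ negates the
first entry, and right multiplication by $s_i$, $i\geq1$, exchanges the entries in
positions $i$ and $i+1$. With $w(0)=0$, one has $\ell(ws_i)>\ell(w)$ if and only if
$w(i)<w(i+1)$; see \cite[\S8.1]{BB}. The algebra $\sH$ is the Hecke algebra of $W$,
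with $T_0=L_1$. For $D\subseteq W$, put $T_D=\sum_{w\in D}T_w$.

\begin{Thm}[{\cite[Thm 5.1]{DDY}}]
The basis in Theorem \ref{basis}(1) is
$\{T_D\mid D\in\fS_\la\backslash W/\fS_\mu\}$ in each of the following cases:
\begin{itemize}
\item[(1)] $\la=\mu=(r,0,\ldots,0)$;
\item[(2)] $q=q_0=1$.
\end{itemize}
\end{Thm}

\begin{proof}
(1) The basis consists of the $x_\la e_k$, $0\leq k\leq r$. We have
$L_j=q^{1-j}T_{j-1}\cdots T_1C_j$, where $C_j=T_0T_1\cdots T_{j-1}$. If $hT_i=qh$
for $1\leq i<j$, then $hL_j=hC_j$, and $hL_j$ satisfies the same equations for
$1\leq i<j-1$. Hence
$$x_\la L_{j_1}\cdots L_{j_k}=x_\la C_{j_1}\cdots C_{j_k}\qquad(j_1>\cdots>j_k).$$
Starting from $u\in\fS_r$, the word of $C_{j_1}$ negates the first entry and moves
it past positive entries to position $j_1$. The word of $C_{j_2}$ then does the
same with position $j_2$, and so on. Every step increases the length. So the right
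hand side is the sum of the $T_w$ over all $w$ whose negative entries are exactly
in positions $j_1,\ldots,j_k$. It follows that $x_\la e_k=T_D$, where $D$ is the
set of all $w$ with $k$ negative entries. These sets are the
$\fS_r$-$\fS_r$ double cosets.

(2) Now $\sH=\scR W$, and the monomials in $\sP$ become the elements of the normal
subgroup $N$ of sign changes. Since $m=2$, the $\sigma_\da$ belonging to a given
$d$ are the sums over the conjugation orbits $O$ of $\fS_{\nu(d)}$ on $N$. By Lemma
\ref{cosets}(1),(4), each element of $W=N\rtimes\fS_r$ is uniquely a product $udtv$
with $u\in\fS_\la$, $d\in\msD_{\la,\mu}$, $t\in N$ and $v\in\msV_d$. So the sets
$\fS_\la dO\msV_d$ partition $W$, and the $\mathfrak b_\da$ are the sums over these
sets. Each set is a double coset: as $\fS_\la d\fS_{\nu(d)}=\fS_\la d$, for
$t\in O$ we have
\[
\fS_\la dt\fS_\mu=\fS_\la d\,\fS_{\nu(d)}t\fS_{\nu(d)}\,\msV_d=\fS_\la dO\msV_d.
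\qedhere
\]
\end{proof}

The two bases differ in general, as was shown in \cite{DDY}. For instance, when
$\la=\mu=(1,1)$, one of the $\mathfrak b_\da$ is
$T_1L_2=T_{s_0s_1}+(1-q^{-1})T_{s_1s_0s_1}$.

\appendix
\section{The affine case}

The affine Hecke algebra $\afH$ is defined like $\sH$, with invertible generators
$X_j$ in place of the $L_j$ and without the relation involving $\bfm$. Lemma
\ref{AK} holds for $\afH$ with $\sP$ replaced by
$\sP_\vartriangle=\scR[X_1^{\pm1},\ldots,X_r^{\pm1}]$; see \cite[Prop.~3.7]{Lu}. An
affine form of the basis theorem was asked for in \cite[Rem.~4.9(1)]{DDY}, and such
bases are given in \cite{LM,SSW}. The proof in Section 4 yields one over any
$\scR$.

\begin{Prop}
For compositions $\la,\mu$ of $r$, the map $(f_d)\mapsto\sum_dx_\la T_df_dy_d$ is
an isomorphism
$$\bigoplus_{d\in\msD_{\la,\mu}}\sP_\vartriangle^{\fS_{\nu(d)}}
\xrightarrow{\ \sim\ }x_\la\afH\cap\afH x_\mu
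\cong\Hom_{\afH}(x_\mu\afH,x_\la\afH).$$
\end{Prop}

\begin{proof}
Lemma \ref{rankone}(1),(2),(4) holds in $\afH$ for polynomials, with the same
proof. In particular, $X_1\cdots X_r$ is central. Multiplying by its negative
powers extends these three statements to $\sP_\vartriangle$, and part (3) is
trivial for $\sP_\vartriangle$. The proofs of \eqref{perm}, Lemma \ref{normal},
Proposition \ref{main} and Corollary \ref{hom} now apply word for word with
$\sP_\vartriangle$ in place of $\sP$.
\end{proof}

\end{document}
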